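\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\Bv}{\mathbf v}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
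\newcommand{\sS}{\mathsf S}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\title{Zero-dimensional leaves of bad Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster reduced the classification of the symplectic leaves of a Coulomb branch to that of the zero-dimensional leaves of smaller Coulomb branches, and determined the latter for good and ugly theories. We determine them, with no condition on monopole degrees, for all theories of tensor type. This class is closed under Webster's reduction. It contains unitary and special unitary quivers with arbitrary center, tensor products of vector representations of special linear groups, all representations of groups whose simple factors have rank one, and all theories with adjoint matter. The main tool is a castling transform which preserves zero-dimensional leaves and their slices. We also complete the proof of Webster's conjecture on two-dimensional leaves for quivers with symmetrizers.
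\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group acting on a vector space $\bN$. The Coulomb branch $\M(G,\bN)$ of Braverman, Finkelberg and Nakajima \cite{BFN} is an affine Poisson variety with an integrable system $\M(G,\bN)\to\ft/W$. It has finitely many symplectic leaves \cite{Bel}. These were described for quivers of finite ADE and affine A type in \cite{MW,NT}, and Webster \cite{Web1,Web2} found a reduction which applies to every pair $(G,\bN)$.

We recall his result. A {\bf flat} is an intersection of weight hyperplanes in $\ft$. For $\lambda$ generic in a flat, let $\bN^\lambda$ be the subspace killed by $\lambda$, and let $G^1_\lambda$ be the centralizer of $\lambda$ modulo the identity component of its kernel on $\bN^\lambda$. We call $(G^1_\lambda,\bN^\lambda)$ the {\bf residual pair}. Every leaf dominates the image of a flat and has twice its dimension. The leaves over a given flat correspond to the orbits of a finite group on the zero-dimensional leaves of $\M(G^1_\lambda,\bN^\lambda)$, and have the same transverse slices \cite[Lem.~3.2, Th.~3.6, Cor.~3.7]{Web2}.

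A good residual pair thus gives exactly one leaf, which is the main theorem of \cite{Web1}. An ugly one gives none \cite[Th.~3.10]{Web2}. Bad residual pairs occur even when $(G,\bN)$ is good, and for them two questions remain:
\begin{enumerate}
\item Is there a leaf over the flat?
\item How many zero-dimensional leaves does the residual Coulomb branch have, and what are their slices?
\end{enumerate}
We answer both for the following class.

\begin{Definition}
A simple factor of $G$ is {\bf screened} if its adjoint representation is a summand of the $G$-module $\bN$. The pair $(G,\bN)$ is of {\bf tensor type} if every unscreened simple factor is isogenous to some $SL_n$ and, when $n\geq3$, the restriction of $\bN$ to this $SL_n$ is a sum of copies of $\C$, $\C^n$, $(\C^n)^*$ and $\mathfrak{sl}_n$.
\end{Definition}

Nothing is assumed about the center of $G$, its action, or $\pi_1(G)$. The class contains quiver theories with $GL$ or $SL$ vertices, pairs such as $(SL_a\times SL_b\times SL_c,\C^a\otimes\C^b\otimes\C^c)$, every representation of a group whose simple factors have rank one, and every pair $(G,\mathfrak g\oplus\bN)$. The proof rests on the first two of the following results, which hold for groups of any type.
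\begin{enumerate}[label=(\alph*)]
\item A {\bf castling transform} (Theorem~\ref{th:castling}). If a factor $SL_n$ acts through fewer than $2n$ vector representations, then $(G,\bN)$ can be replaced by zero, one or two explicit pairs of smaller semisimple rank, without changing the zero-dimensional leaves or their slices.
\item A description of the leaves through the $\Gm$-fixed points for weakly conical theories whose coweights of degree zero fill out the conjugates of a subspace (Theorem~\ref{th:null}).
\item A proof of the remaining cases of \cite[Conj.~5.32]{Web1}, on two-dimensional leaves for quivers with symmetrizers (Theorem~\ref{th:sym}). Webster showed that this conjecture implies the decay and fission conjecture \cite[Conj.~1]{BLSS}.
\end{enumerate}

Call a pair {\bf reduced} if no castling transform applies to it. To a reduced pair of tensor type we attach a finite set of {\bf isolated orbits} (Definition~\ref{def:isolated}). These are orbits of an explicit group acting by monomial transformations on a torus, or on the product of a torus with copies of one cubic hypersurface. They are computed from the root datum and the weights alone.

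\begin{itheorem}[Theorems \ref{th:castling} and \ref{th:reduced}]\label{ith:main}
Suppose that $(G^1_\lambda,\bN^\lambda)$ is of tensor type; this holds for every flat if $(G,\bN)$ is of tensor type. Repeated castling replaces it by a finite, possibly empty, list of reduced pairs $(G_j,\bN_j)$, all weakly conical. The zero-dimensional leaves of $\M(G^1_\lambda,\bN^\lambda)$ are in bijection with the isolated orbits of these pairs.

In particular, there is a leaf over the flat if and only if some $(G_j,\bN_j)$ has an isolated orbit. The slices to the leaves over the flat are exactly the germs of the varieties $\M(G_j,\bN_j)$ at the points given by these orbits.
\end{itheorem}

A good pair in the list has one isolated orbit, with slice $\M(G_j,\bN_j)$, and an ugly pair has none. Castling cannot be omitted, because a theory with monopole operators of negative degree can have a zero-dimensional leaf (Example~\ref{ex:sqcd}).

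Theorem~\ref{ith:main} falls short of a classification for all pairs in two ways. It does not cover unscreened factors of other types, or $SL_n$ with general matter such as $\bigwedge^2\C^n$. Also, we do not follow Webster's finite group through the castling transforms. So when there are several isolated orbits, we do not say which of them give the same leaf of $\M(G,\bN)$.

For a single gauge factor, castling is anticipated in physics. The duality between $U(n)$ and $U(f-n)$ with $f$ flavors was proposed by Yaakov \cite{Yaa}, and Assel and Cremonesi \cite{AC} showed that it holds locally on the Coulomb branch. For $SU(n)$, our two transforms give the theories at the baryonic root and the last non-baryonic root of Argyres, Plesser and Seiberg \cite{APS}; three-dimensional predictions appear in \cite{KN,Dey} and \cite[App.~A.3]{Cones}. Our proof borrows from this literature the device of adding massive flavors, and uses the $SL_2$ symmetry of a balanced node found by Gaiotto and Witten \cite{GW}. The name is taken from the similar operation of Sato and Kimura \cite{SK}.

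Section~\ref{sec:setup} lists the facts that we quote. Sections~\ref{sec:castling} and~\ref{sec:null} prove (a) and (b). Section~\ref{sec:tensor} analyzes reduced pairs and proves Theorem~\ref{ith:main}, and Section~\ref{sec:sym} treats symmetrizers.

\section{Setup and notation}\label{sec:setup}

\subsection{Monopole operators}
Let $T\subset G$ be a maximal torus, $W$ the Weyl group and $X=X_*(T)$. Fix a $W$-invariant rational inner product on $X\otimes\R$. Sums and products over $\chi$ run over the weights of $\bN$ with multiplicity, and those over $\alpha$ run over all roots. Put
\[d(\lambda)=\sum_\chi|\chi(\lambda)|-\sum_\alpha|\alpha(\lambda)|.\]
The pair is {\bf good}, {\bf conical} or {\bf weakly conical} if $d$ is at least $2$, $1$ or $0$ on $X\setminus\{0\}$, respectively. It is {\bf ugly} if it is conical and not good, and {\bf bad} if it is not conical.

The {\bf rank} of a point is the rank of the Poisson bracket there, that is, the dimension of its leaf. We write $\Leaf_0(G,\bN)$ for the set of points of rank $0$. Slices are taken up to isomorphism of formal Poisson germs. We use four facts about $A=A(G,\bN)=\C[\M(G,\bN)]$.

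\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item \cite[\S\S5, 6]{BFN}, with the conventions of \cite{Web1,Web2}. The algebra $A$ is a Poisson subalgebra of $\C(\ft)[T^\vee]^W$, where $\{e^\lambda,f\}=(\partial_\lambda f)e^\lambda$, and only roots occur in denominators. It is graded by $\pi_1(G)$. It is also graded by a degree with $\deg\ft^*=2$ and $\deg e^\lambda=-\sum_\chi\chi(\lambda)$, for which the bracket has degree $-2$. For $\lambda\in X$ and $f\in\C[\ft]^{W_\lambda}$, it contains a monopole operator
\[r_\lambda(f)=\sum_{w\in W/W_\lambda}w\Big(f\,\frac{\prod_\chi\chi^{\max(\chi(\lambda),0)}}{\prod_\alpha\alpha^{\max(\alpha(\lambda),0)}}\,e^\lambda\Big)+\big(\text{terms in $e^\mu$ with $|\mu|<|\lambda|$}\big)\]
of degree $d(\lambda)+\deg f$, with no lower terms if $\lambda$ is minuscule. The spaces of these operators, for $\lambda$ dominant, have direct sum $A$.

\item \cite[Lem.~2.1]{Web2}. For $x\in\ft$ with centralizer $G_x$, the algebras $A(G,\bN)$ and $A(G_x,\bN^x)$ become equal inside $\C(\ft)[T^\vee]$ after base change to a neighborhood of $x$ in $\ft/W_x$. The same holds when weights are shifted by masses \cite[Lem.~2.20]{Web1}.

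\item \cite[\S3(vii), Prop.~3.18]{BFN}. The Coulomb branch of a product is the product of the Coulomb branches. If $G'\to G$ is injective on cocharacters and induces an isomorphism of adjoint groups, then $\M(G',\bN)$ is the Hamiltonian reduction of $\M(G,\bN)$ by $\Hom(\pi_1(G)/\pi_1(G'),\C^\times)$. The moment map is given by the characters of $\mathfrak g$ vanishing on $\mathfrak g'$.

\item \cite[Lem.~3.9]{Web2}, which rests on a positivity theorem of Klyuev. If the pair is conical, the bracket on the degree one part $A_1$ is non-degenerate.
\end{enumerate}

We take $r_\lambda=r_\lambda(1)$ to be, up to sign, the fundamental class of the closure of the stratum indexed by $\lambda$. This choice is compatible with automorphisms of the pair, and $r_{\lambda+\nu}=e^\nu r_\lambda$ if all roots and weights vanish on $\nu$.

\subsection{Preparatory results}
The $\Gm$-action defined by the degree fixes each zero-dimensional leaf. These leaves therefore lie over $0\in\ft/W$. In the weakly conical case they lie in the fixed locus $\Spec A_0$.

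Suppose that all roots and weights vanish on a rational subspace $U\subset\ft$. Let $\bar G$ be the quotient of $G$ by the torus with Lie algebra $U$. By (P3), $\M(G,\bN)$ is the quotient of $\M(\bar G,\bN)\times T^*\Gm^{\dim U}$ by a finite group acting freely by translations on the second factor; see \cite[Lem.~2.3]{Web2}. In particular, there is no zero-dimensional leaf if $U\neq0$. For $\nu\in X\cap U$, the derivation $\partial_\nu=e^{-\nu}\{e^\nu,-\}$ preserves $A$ and is locally nilpotent. Hence
\begin{equation}\label{eq:split}
A=\C[U]\otimes A',
\end{equation}
where $A'$ is the subalgebra invariant under translation by $U$, and $\C[U]$ is embedded by orthogonal projection.

\begin{Lemma}\label{lem:reduction}
Let a diagonalizable group $\sS$ act on a Coulomb branch as in (P3). Let $O=\sS x$ be a closed orbit in the zero set of the moment map, and let $\mathcal L$ be the leaf through $x$. The image of $x$ in the reduction has rank $\dim(T_x\mathcal L)^{\sS_x}-2\dim O$.
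\end{Lemma}
\begin{proof}
By complete reducibility, the differentials at $x$ of invariant functions are the $\sS_x$-fixed covectors vanishing on $T_xO$. Their Hamiltonian vectors form the orthogonal of the isotropic subspace $T_xO$ in the symplectic space $(T_x\mathcal L)^{\sS_x}$.
\end{proof}

\section{Castling}\label{sec:castling}

\subsection{The transforms}
In this section $(G,\bN)$ is arbitrary. A {\bf castling factor} is a simple factor isogenous to $SL_n$ such that $\bN|_{SL_n}$ is a sum of trivial representations and $f<2n$ copies of $V=\C^n$ or $V^*$. Fix one, and put $k=2n-f$.

The group $\hat G=G\times_{PGL_n}GL_n$ is a central extension of $G$ by $Z=\Gm$. Let $H=\hat G/SL_n$. The determinant descends to a character $\psi$ of $H$, and
\[\hat G=\{(g,h)\in GL_n\times H\mid\det g=\psi(h)\}.\]
There are representations $F_1,F_2,\bN_0$ of $H$ such that $\bN$ is
\[\bN(V)=\Hom(F_1,V)\oplus\Hom(V,F_2)\oplus\bN_0.\]
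The space $F=F_1\oplus F_2$ has dimension $f$. The group $Z$ has weight $1$ on $F$, weight $0$ on $\bN_0$ and weight $n$ on $\psi$. For $f\geq n$, define
\begin{align*}
\hat G^\flat&=\{(g,t,h)\in GL_{f-n}\times\Gm^k\times H\mid \det(g)\,t_1\cdots t_k\,\psi(h)=\det\nolimits_F(h)\},\\
\bN^\flat&=\bN(\C^{f-n})\oplus\C^k,\\
\hat G^\natural&=GL_{n-1}\times H,\qquad\qquad \bN^\natural=\bN(\C^{n-1}),
\end{align*}
where $\C^k$ is the standard representation of $\Gm^k$. Embed $Z$ in both groups by the scalars in the first factor, trivially in $\Gm^k$, and by the given map to $H$. It acts trivially on both representations. Let $G^\flat$ and $G^\natural$ be the quotients by $Z$.

\begin{Theorem}\label{th:castling}
There is a bijection, preserving transverse slices,
\[\Leaf_0(G,\bN)\cong\begin{cases}
\emptyset&\text{if }f<n,\\
\Leaf_0(G^\flat,\bN^\flat)\sqcup\Leaf_0(G^\natural,\bN^\natural)&\text{if }f=2n-2,\\
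\Leaf_0(G^\flat,\bN^\flat)&\text{otherwise.}
\end{cases}\]
\end{Theorem}

\begin{Example}\label{ex:sqcd}
For $(SL_n,V^{\oplus f})$, we have $G^\flat=S(GL_{f-n}\times\Gm^k)$ and $G^\natural=GL_{n-1}$, and the pairs appearing in the theorem are good. So there are no zero-dimensional leaves if $f<n$, two if $f=2n-2$, and one otherwise. For $f=n$ the slice is the minimal nilpotent orbit closure of $\mathfrak{sl}_n$, although the monopole operator of a coroot has degree $4-2n$.
\end{Example}

\subsection{The balanced theory}
Choose distinct non-zero numbers $m_1,\dots,m_k$. Let $\cB$ be the Coulomb branch of $(GL_n\times H,\bN\oplus V^{\oplus k})$ with these masses on the new summands. Thus the new weights are $z_a-m_j$, where $z_1,\dots,z_n$ are the weights of $V$. Fact (P1) holds for $\cB$, with the degree now a filtration. Let $\epsilon_a$ be the coweights dual to the $z_a$, and put
\[Q=\prod_a(z-z_a),\qquad P_1=\prod_{\varphi\in F_1}(z-\varphi)\prod_j(z-m_j),\qquad P_2=\prod_{\varphi\in F_2}(z-\varphi),\qquad P=P_1P_2,\]
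where $\varphi$ runs over weights. Let $B$ and $C$ be the polynomials in $z$ of degree less than $n$ with
\[B(z_a)=P_1(z_a)e^{\epsilon_a},\qquad C(z_a)=-P_2(z_a)e^{-\epsilon_a}.\]
By Lagrange interpolation, their coefficients are minuscule monopole operators. Since $P+BC$ vanishes at every $z_a$, it equals $QD$ for a monic polynomial $D$ of degree $n$. This gives the matrix familiar from \cite{BDG}:
\[g=\begin{pmatrix}Q&B\\C&D\end{pmatrix},\qquad\det g=P.\]
Let $b$ and $c$ be the coefficients of $z^{n-1}$ in $B$ and $C$.

\begin{Lemma}\label{lem:sl2}
We have
\begin{equation}\label{eq:sl2}
\{b,g\}=\begin{pmatrix}-B&0\\Q-D&B\end{pmatrix},\qquad\{c,g\}=\begin{pmatrix}C&D-Q\\0&-C\end{pmatrix}.
\end{equation}
The functions $b,c$ generate a Hamiltonian action of $SL_2$ on $\cB$. It acts on $g$ by conjugation and fixes the functions pulled back from $\ft_H/W_H$.
\end{Lemma}
\begin{proof}
Among the $z_a$ and $b_a=B(z_a)$, the only non-zero brackets are $\{b_a,z_a\}=b_a$. In these coordinates, $b=\sum_ab_a/Q'(z_a)$ and $\partial b/\partial z_a=-B'(z_a)/Q'(z_a)$. Hence $\{b,z_a\}=b_a/Q'(z_a)$ and $\{b,b_a\}=B'(z_a)\{b,z_a\}$. That is, $\{b,Q\}=-B$ and $\{b,B\}=0$.

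Functions on $\ft_H$ commute with $g$, so $\{b,P\}=0$. This reads $Q\{b,D\}=B(D+\{b,C\})$. Since $Q$ and $B$ are generically coprime and $D+\{b,C\}$ is monic of degree $n$, the first formula follows. The second is proved in the same way. The right sides are $[e_{21},g]$ and $[e_{12},g]$, so $b$, $c$ and $\{b,c\}$ span a copy of $\mathfrak{sl}_2$.

It remains to see that this Lie algebra acts locally finitely. By (P2), the algebra $\C[\cB]$ embeds in the corresponding algebra for $GL_n\times T_H$, with scalars extended to $\C(\ft_H)$. So we may assume that $H$ is a torus. The elements $b,c$ have degree $2$, so bracketing with them preserves the degree filtration and the grading by $\nu\in X_*(H)$. For fixed $\nu$, the degree function of the balanced theory is at least
\[2n\sum_a|\lambda_a|-\sum_{a\neq a'}|\lambda_a-\lambda_{a'}|-\mathrm{const}\ \geq\ 2\sum_a|\lambda_a|-\mathrm{const}.\]
By (P1), each filtered piece of each $\nu$-component is finite-dimensional.
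\end{proof}

The next lemma describes $g$ at the points that will concern us. Call a polynomial in the coefficients of $g$ {\bf neutral} if it is invariant under $(B,C)\mapsto(tB,t^{-1}C)$.

\begin{Lemma}\label{lem:shape}
Suppose that all brackets of neutral polynomials vanish at a point of $\cB$ where $BC\neq0$. Then at this point $Q=(z-z_0)q$ for some $z_0\in\C$, and $g=q\cdot(z+M)$ for a constant matrix $M$. Moreover $\det(z_0+M)=-bc\neq0$.
\end{Lemma}
\begin{proof}
Let $p=\frac12\sum z_a^2$. Modulo $Q$, we have $\{B,p\}=zB$ and $\{C,p\}=-zC$. The vanishing of $\{B(z)C(w),p\}$ therefore says that $zB\otimes C=B\otimes zC$ in $(\C[z]/Q)^{\otimes2}$. So $B$ and $C$ are eigenvectors of $z$ with a common eigenvalue $z_0$. Thus $B=bq$ and $C=cq$, where $q=Q/(z-z_0)$. By \eqref{eq:sl2},
\[0=\{bc,B(z)C(w)\}=bc\,\big(q(z)(Q-D)(w)-(Q-D)(z)q(w)\big),\]
so $Q-D$ is a scalar multiple of $q$.
\end{proof}

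\subsection{Comparison of leaves}

\begin{proof}[Proof of Theorem~\ref{th:castling}]
{\bf Passing to $\hat G$.} By (P3) for the isogeny $\hat G\to G\times\Gm$ given by $\psi$, we have $\M(\hat G,\bN)=(\M(G,\bN)\times T^*\Gm)/\mu_n$. So the set of points of rank $2$ over the origin is
\[\cZ=\Gm\times^{\mu_n}\Leaf_0(G,\bN),\]
where $\Gm$ acts by the Hamiltonian flow of $\psi$, viewed as a linear function on $\ft_H$. Define $\cZ^\flat$ and $\cZ^\natural$ in the same way. The stabilizer of a $\Gm$-orbit in such a set determines the size of the corresponding $\mu_n$-orbit. It is therefore enough to give a $\Gm$-equivariant, slice-preserving bijection from $\cZ$ to $\emptyset$, $\cZ^\flat\sqcup\cZ^\natural$ or $\cZ^\flat$. All maps below are equivariant, since $\psi$ commutes with $g$.

At a point of any of these sets, the Hamiltonian vector of $\psi$ is non-zero and the leaf is a surface. So the Hamiltonian vector of a function commuting with $\psi$ is a multiple of that of $\psi$. In particular, the bracket of two such functions vanishes there.

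{\bf Two charts.} Let $\cB_\theta$ and $\cB_{\theta'}$ be the reductions of $\cB$ by the $\Gm$-actions with moment maps
\[\theta=\tr_V-\psi,\qquad\theta'=\tr_V-\textstyle\sum_jm_j+\psi-\tr_F.\]
Neutral polynomials descend to both. The Weyl element $\sigma\in SL_2$ exchanges $Q$ and $D$, so it sends $\tr_V$ to $\tr_F+\sum m_j-\tr_V$. It thus sends $\theta$ to $-\theta'$, and induces a Poisson isomorphism $\cB_\theta\cong\cB_{\theta'}$.

Let $x_0$ and $x_1$ be the points of the base with zero $\ft_H$-component and
\[Q=z^n\qquad\text{and}\qquad Q=z^{f-n}\textstyle\prod_j(z-m_j),\]
respectively; the second is defined if $f\geq n$. At both, $P=z^f\prod_j(z-m_j)$. By (P2) and (P3), the fiber of $\cB_\theta$ over $x_0$ and the fiber of $\M(\hat G,\bN)$ over $0$ have a common Poisson \'etale neighborhood. The same holds for $\cB_{\theta'}$ over $x_1$ and $\M(\hat G^\flat,\bN^\flat)$ over $0$, where $z_{f-n+j}-m_j$ become the weights of $\C^k$. So we may regard $\cZ$ and $\cZ^\flat$ as the rank $2$ points of these fibers. Lemma~\ref{lem:shape} applies to their lifts to $\cB$.

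{\bf Points with $BC=0$.} Here $QD=P$. Over $x_0$ this requires $f\geq n$, and $\sigma$ identifies such points over $x_0$ with such points over $x_1$.

Every point of $\cZ^\flat$ has $BC=0$. Indeed, in the situation of Lemma~\ref{lem:shape} we have $P=q^2\det(z+M)$, so no root of $Q$ is a simple root of $P$. Over $x_1$, the number $m_1$ is such a root. Thus $\sigma$ identifies $\cZ\cap\{BC=0\}$ with $\cZ^\flat$.

{\bf Points with $BC\neq0$.} At such a point of $\cZ$, Lemma~\ref{lem:shape} gives $g=z^{n-1}(z+M)$ with $\det M\neq0$. Hence $f=2n-2$ and $k=2$. The group $\Gm$ acts freely with closed orbits on $\{bc\neq0\}$, so our point has a unique lift to $\cB$ with $b=1$. The lift has rank $4$, the same slice, and
\[M=\begin{pmatrix}0&1\\-m_1m_2&-m_1-m_2\end{pmatrix}.\]
Conversely, every point of rank $4$ over $x_0$ with this value of $g$ arises in this way. Fix an element of $SL_2$ conjugating $M$ to $\operatorname{diag}(-m_1,-m_2)$. It identifies these points with the points of rank $4$ at which $B=C=0$, $Q=z^{n-1}(z-m_1)$ and the $\ft_H$-component is zero.

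By (P2), along this fiber $\cB$ is \'etale locally $\M(\hat G^\natural,\bN^\natural)\times\C^2$. The coordinates of $\C^2$ are unit multiples of $B(z_n)$ and $C(z_n)$, where $z_n$ is the root near $m_1$. So our points lie in $\cZ^\natural\times\{0\}$. Conversely, on $\cZ^\natural\times\{0\}$ the Hamiltonian vector of $\tr_V$ is a multiple of that of $\psi$. Thus $B=\{B,\tr_V\}$ and $C=-\{C,\tr_V\}$ vanish there. This identifies $\cZ\cap\{BC\neq0\}$ with $\cZ^\natural$.
\end{proof}

\section{Weakly conical theories}\label{sec:null}

In this section $G$ is again of any type. We assume that $d\geq0$, and that the zero set of $d$ in $X\otimes\R$ consists of the real points of $\bigcup_wwU$ for a rational subspace $U\subset\ft$.

\subsection{A torus and a vector bundle}
Let $L$ be the centralizer of $U$ and $\bN^U$ the subspace killed by $U$. Let $d_U$ and $r^L_\mu$ be the degree function and monopole operators of $(L,\bN^U)$. Let $\widetilde\Gamma$ be the stabilizer of $U$ in $W$, and put $\Gamma=\widetilde\Gamma/W_L$.

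A {\bf wall} is a hyperplane $\fh\subset U$ cut out by a weight or a root. Choose a primitive integral equation $\eta_\fh\in U^*$ for each wall. Let $\kappa_\fh$ be the sum of the weights that vanish on $\fh$ but not on $U$; it is a character of $L$.

\begin{Lemma}
The function $d_U$ is positive outside $U$. If $\mu\in X$ and $d_U(\mu)\leq1$, then every $\kappa_\fh(\mu)$ is even.
\end{Lemma}
\begin{proof}
For a generic real $\lambda\in U$ and $t\gg0$, we have
\[d(t\lambda\pm\mu)=d_U(\mu)\pm\xi_\lambda(\mu),\qquad\xi_\lambda=\sum_\chi\sgn(\chi(\lambda))\chi-\sum_\alpha\sgn(\alpha(\lambda))\alpha.\]
Both values are positive if $\mu\notin U$, and both vanish if $\mu\in U$. This gives the first claim, and shows that the integer $\xi_\lambda(\mu)$ is zero when $d_U(\mu)\leq1$. As $\lambda$ crosses $\fh$, it changes by twice an integer congruent to $\kappa_\fh(\mu)$ modulo $2$.
\end{proof}

Write $A(L,\bN^U)=\C[U]\otimes A'$ as in \eqref{eq:split}, with $A'=\bigoplus_{j\geq0}A'_j$ graded by the degree for $(L,\bN^U)$. For $\mu\in X/W_L$ with $d_U(\mu)\leq1$, set
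\[x_\mu=\prod_\fh\eta_\fh^{\kappa_\fh(\mu)/2}\cdot r^L_\mu.\]
These form a $\C(U)$-basis of $\C(U)\otimes(A'_0\oplus A'_1)$. The element $x_\mu$ has degree $d_U(\mu)$ in the grading for $(G,\bN)$. We have $x_\lambda x_\mu=x_{\lambda+\mu}$ for $\lambda\in X\cap U$. The group $\Gamma$ permutes the $x_\mu$ up to signs, which are determined by its action on the $\eta_\fh$.

\begin{Definition}
Let $\TT$ be the torus whose characters are the $x_\lambda$ with $\lambda\in X\cap U$. Let $E$ be the free $\C[\TT]$-module spanned by the $x_\mu$ with $d_U(\mu)=1$, viewed as a $\Gamma$-equivariant vector bundle on $\TT$.
\end{Definition}

Since $\kappa_\fh|_U$ is proportional to $\eta_\fh$, the characters $x_\lambda$ Poisson commute. So $U\times\TT$ is the cotangent bundle of $\TT$. The bracket of $A'_1$, extended $\C(U)$-linearly, gives a form $\omega\colon E\times E\to\C[\TT]$. It is non-degenerate on each fiber $E_s$, by (P4) for the conical pair $(\bar L,\bN^U)$ and the product description preceding \eqref{eq:split}.

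By (P2), we can map $A$ to the localization of $A(L,\bN^U)$ at the generic point of $U$, and then divide by the ideal generated by $A'_{\geq2}$. We obtain a graded ring homomorphism with $\Gamma$-invariant image,
\[\res=\res_0+\res_1\colon A\to\C(U)\otimes(\C[\TT]\oplus E).\]

\begin{Lemma}\label{lem:res}
The image of $\res$ lies in $\C[U]\otimes(\C[\TT]\oplus E)$, and
\begin{equation}\label{eq:res}
\res_0\{f,f'\}=\{\res_0f,\res_0f'\}+\omega(\res_1f,\res_1f').
\end{equation}
\end{Lemma}
\begin{proof}
By (P2), poles can only occur along walls. Let $(G_\fh,\bN^\fh)$ be the pair attached to a generic real point $\lambda$ of a wall $\fh$. It is weakly conical, because its degree function at $\nu$ is $\frac12(d(t\lambda+\nu)+d(t\lambda-\nu))$ for $t\gg0$.

By (P2) and \eqref{eq:split}, each element of $A$ is a combination of homogeneous elements of $A(G_\fh,\bN^\fh)$ invariant under translation by $\fh$, with coefficients regular at the generic point of $\fh$. Take one of these elements, of degree $j\geq0$. The coefficient of $r^L_\mu$ in its image is a homogeneous rational function on the line $U/\fh$. By degree, it is a multiple of $\eta_\fh^{\,l+\kappa_\fh(\mu)/2}$, where $2l=j-d_U(\mu)\geq-1$. If it is non-zero then $l$ is an integer, so $l\geq0$. Thus the coefficient of $x_\mu$ has no pole along $\fh$.

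The bracket on $\C(U)\otimes A'$ is the $\C(U)$-linear extension of the bracket of $A'$, plus terms preserving the grading of $A'$. The bracket of $A'$ has degree $-2$, and $A'_0$ is central for it. This gives \eqref{eq:res}.
\end{proof}

\subsection{Leaves through the fixed locus}
To control degree one, we use the following condition. It is empty if $E=0$.
\begin{enumerate}
\item[$(*)$] If $d_U(\mu)=1$, then either some element of $\Gamma$ sends $x_\mu$ to $-x_\mu$, or $d(\mu)=1$ and every $\mu'\in W\mu$ with $d_U(\mu')=1$ lies in $\widetilde\Gamma\mu$.
\end{enumerate}

\begin{Theorem}\label{th:null}
The map $\res$ identifies $\Spec A_0$ with $\TT/\Gamma$. If $(*)$ holds, the tangent space to the leaf through the image of $s\in\TT$ is
\[(T_s\TT\oplus T_s^*\TT\oplus E_s)^{\Gamma_s}.\]
These identifications are equivariant for $\Hom(\pi_1(G),\C^\times)$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:res}, $\res$ maps $A_0$ to $\C[\TT]^\Gamma$ and $A_1$ to $E^\Gamma$. If $d(\lambda)=j\leq1$, then (P1) gives
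\begin{equation}\label{eq:leading}
\res r_\lambda=\sum_\mu c_\mu x_\mu+(\text{terms of smaller norm}),\qquad c_\mu\neq0,
\end{equation}
where $\mu$ runs over the $W_L$-orbits in $W\lambda$ with $d_U(\mu)=j$. Indeed, the coefficient of $r^L_\mu$ is a ratio of products of weights and roots not vanishing on $U$.

Two $W$-conjugate real points of $U$ are $\widetilde\Gamma$-conjugate. To see this, choose for each a closed Weyl chamber which contains it and meets $U$ in a cone of full dimension. Since $d$ is convex on a chamber, its zero set there is convex. It thus lies in a single conjugate of $U$, and so spans $U$. The element of $W$ taking one chamber to the other therefore preserves $U$, and it takes one point to the other.

Now \eqref{eq:leading} and induction on the norm show that $A_0\cong\C[\TT]^\Gamma$. Under $(*)$, they also show that $\res(A_1)=E^\Gamma$.

At a point of $\Spec A_0$, the bracket only pairs $A_0$ with $A_2$ and $A_1$ with itself. By \eqref{eq:res}, the first pairing depends on $f\in A_0$ only through the differential of $\res f$ at $s$. These differentials fill out $(T_s^*\TT)^{\Gamma_s}=U^{\Gamma_s}$. Let $p\in\C[\ft]^W$ be half the squared norm. Then $\{f',\{f,p\}\}(s)$ is the inner product of the differentials of $f$ and $f'$, and the inner product is non-degenerate on $U^{\Gamma_s}$. Since $\{f,p\}\in A_2$, degrees $0$ and $2$ contribute exactly $U^{\Gamma_s}$ and its dual. The second pairing is $\omega$ on the image of $E^\Gamma$ in $E_s$. This image is the symplectic subspace $E_s^{\Gamma_s}$.
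\end{proof}

\section{Theories of tensor type}\label{sec:tensor}

\subsection{A degree inequality}
Let $(G,\bN)$ be reduced and of tensor type. Remove from $\bN$ one copy of the adjoint representation of each screened factor. Decompose the rest under the group generated by $T$ and the unscreened factors. We call the irreducible pieces {\bf summands}. Each has the form $R=R_1\otimes\dots\otimes R_p\otimes\chi_R$, where the $R_i$ are non-trivial representations of distinct unscreened factors $SL_{n_i}$, and $\chi_R$ is a linear function on the center. We call both $\C^{n_i}$ and its dual {\bf vector representations}.

For a real coweight $\lambda$, let $\lambda_i$ be its component in the factor $i$. Let $\Sigma_R(\lambda)$ be the sum of the absolute values of the weights of $R$ at $\lambda$, and let $\beta_i(\lambda)$ be the same sum for the roots of the factor $i$. Put
\[t_{R,i}=\min\big(1,\ \dim R/2n_i^2\big)\]
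if $R_i$ is a vector representation. Put $t_{R,i}=1$ if $R_i$ is any other representation, and $t_{R,i}=0$ if the factor acts trivially. Being reduced means that $\sum_Rt_{R,i}\geq1$ for every unscreened $i$. We have
\begin{equation}\label{eq:d}
d=\sum_R\Big(\Sigma_R-\sum_it_{R,i}\beta_i\Big)+\sum_i\Big(\sum_Rt_{R,i}-1\Big)\beta_i.
\end{equation}

For a finite real random variable $Y$, let $F_Y$ be its distribution function. Put $\mathcal D(Y)=\EE|Y-Y'|$, where $Y'$ is an independent copy. For independent $Y_1,Y_2$ we have Cram\'er's identity
\begin{equation}\label{eq:energy}
2\,\EE|Y_1+Y_2|=\mathcal D(Y_1)+\mathcal D(Y_2)+2\int(F_{Y_1}-F_{-Y_2})^2.
\end{equation}
It follows from $\EE|Y_1-Y_2|=\int F_{Y_1}(1-F_{Y_2})+F_{Y_2}(1-F_{Y_1})$. Given $R$ and $\lambda$, let $Y_i$ be independent uniformly random eigenvalues of $\lambda_i$ on $R_i$. They have mean zero.

\begin{Lemma}\label{lem:ineq}
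We have $\Sigma_R\geq\sum_it_{R,i}\beta_i$. If equality holds at $\lambda$ and $\Sigma_R(\lambda)>0$, then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $p=1$, the representation $R_1$ is adjoint, and $\chi_R(\lambda)=0$.
\item Exactly two of $\lambda_1,\dots,\lambda_p$ are non-zero, say $\lambda_i$ and $\lambda_j$. Both $R_i$ and $R_j$ are vector representations, $\dim R\leq2\min(n_i,n_j)^2$, $\chi_R(\lambda)=0$, and $Y_i$ has the same distribution as $-Y_j$.
\item $R$ has size $2\times2\times2$, and $\lambda_1,\lambda_2,\lambda_3$ are all non-zero.
\end{enumerate}
Conversely, equality holds in cases (a) and (b). In case (b), either $p=2$, or $n_i=n_j=n$ and $R$ has size $n\times n\times2$.
\end{Lemma}
\begin{proof}
Put $r_i=\dim R_i$, $D_i=\mathcal D(Y_i)$, $Y=\sum Y_i+\chi_R(\lambda)$ and $\theta_i=\min(1,2r_i^2/\dim R)$. Thus $\Sigma_R=\dim R\cdot\EE|Y|$.

Suppose that $R_i$ is not a vector representation and $\lambda_i\neq0$. Then $Y_i$ is symmetric and $|Y_i|$ is not constant, so $\beta_i\leq r_i\EE|Y_i|<r_iD_i$. The first inequality is an equality only for the adjoint representation. This settles the case where $p=1$ and $R_1$ is not a vector representation: we have $\EE|Y|\geq\EE|Y_1|$, and the zero weight of the adjoint makes this strict unless $\chi_R(\lambda)=0$.

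In all other cases, $t_{R,i}\beta_i\leq\frac12\theta_iD_i\dim R$. Equality holds exactly when $R_i$ is a vector representation or $\lambda_i=0$. So it suffices to study
\begin{equation}\label{eq:goal}
2\,\EE|Y|\geq\sum_i\theta_iD_i.
\end{equation}
If at most two $D_i$ are non-zero, \eqref{eq:energy} proves this and gives the equality case (b).

Now suppose that the three largest values $D_{(1)}\geq D_{(2)}\geq D_{(3)}$ are positive, and order the factors so that $r_1\geq r_2\geq\cdots$. For $j\neq l$,
\[\mathcal D(Y_j+Y_l)=\EE\max(|Y_j-Y_j'|,|Y_l-Y_l'|)\geq D_j+D_l/r_j,\]
because $Y_j=Y_j'$ with probability at least $1/r_j$. Adding an independent variable does not decrease $\mathcal D$. One of $D_{(1)},D_{(2)}$ belongs to an index $j$ with $r_j\leq r_2$, so \eqref{eq:energy} gives
\[2\,\EE|Y|\geq D_{(1)}+D_{(2)}+D_{(3)}/r_2.\]
On the other hand, $\sum\theta_iD_i\leq D_{(1)}+D_{(2)}+(\sum\theta_i-2)D_{(3)}$. Thus \eqref{eq:goal} is strict whenever $\sum\theta_i<2+1/r_2$.

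If $r_1>r_2$, this condition holds. Indeed, for $p>3$, deleting the last factor does not decrease $\sum_{i\geq2}2r_i^2/\dim R$, so
\[\sum_{i\geq2}\theta_i\leq\frac2{r_1}\Big(\frac{r_2}{r_3}+\frac{r_3}{r_2}\Big)\leq\frac{r_2^2+4}{r_2(r_2+1)}<1+\frac1{r_2}.\]
If $r_1=r_2=r$, then $\sum\theta_i\leq2p/(r_3\cdots r_p)$. This is at most $2$ unless $R$ has size $r\times r\times2$.

In that case $Y_3=\pm a$ with $a=D_3$. Conditioning on $Y_3$ in \eqref{eq:energy} gives
\[2\,\EE|Y|=D_1+D_2+\int(\phi_+^2+\phi_-^2),\]
where $\phi_\pm$ take values in $\frac1r\Z$ and $|\int(\phi_+-\phi_-)|=2a$. The last integral in the display is therefore at least $2a/r$. Since $\theta_3=4/r^2$, inequality \eqref{eq:goal} holds, and it is strict for $r\geq3$.
\end{proof}

By \eqref{eq:d}, every reduced pair of tensor type is weakly conical.

\subsection{Coweights of degree zero and one}
A {\bf cube} is a summand of size $2\times2\times2$ whose three simple factors act on no other summand.

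\begin{Proposition}\label{prop:nocube}
A reduced pair of tensor type without cubes satisfies the hypotheses of Section~\ref{sec:null}, including $(*)$.
\end{Proposition}
\begin{proof}
{\bf The zero set.} Let $I$ be the set of unscreened factors $i$ such that $\lambda_i\neq0$ for some $\lambda$ with $d(\lambda)=0$. For such $i$ and $\lambda$, all terms of \eqref{eq:d} vanish, so $\sum_Rt_{R,i}=1$. Every summand on which $i$ acts falls under (a) or (b) of Lemma~\ref{lem:ineq}, since (c) would make it a cube. In case (b) the second factor lies in $I$. A third factor does not: for $n\geq3$ this follows from the lemma, and for $n=2$ the summand would otherwise be a cube.

Form a graph on $I$ with a loop for each summand of type (a), an edge for each of type (b) with $p=2$, and a double edge for each of type (b) with $p=3$. The equation $\sum_Rt_{R,i}=1$ says that $2n_i$ is the sum of the neighboring $n_j$. So each component is an extended Dynkin diagram or a single loop, and $(n_i)=k\delta$ on it, where $\delta$ is the minimal imaginary root \cite[Ch.~4]{Kac}. Some $\delta_i$ equals $1$, so $k\geq2$.

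After dualizing some of the vector representations $V_i$, every edge has the form $V_i\otimes V_j^*$, except possibly one edge in a cycle with $k\geq3$. We call such a cycle {\bf twisted}.

For each component, take the space of coweights in its simple factors such that every $\lambda_i$ has entries $\tau_1,\dots,\tau_k$, each repeated $\delta_i$ times. For a twisted cycle, also impose $\tau_a=-\tau_{k+1-a}$. Let $U$ be the sum of these spaces and of the common kernel of the $\chi_R$ in the center. By Lemma~\ref{lem:ineq} and \eqref{eq:d}, the zero set of $d$ is $\bigcup_wwU$.

{\bf Blocks.} Regard a loop as $\mathfrak{gl}_k\otimes\chi_R$ with one weight $\chi_R$ removed. Regard a summand of size $k\times k\times2$ as two edges with characters $\chi_R\pm\alpha/2$, where $\alpha$ is the root of the third factor. Divide the coordinates in a component into blocks according to the index $a$ of $\tau_a$, merging $a$ with $k+1-a$ in a twisted cycle. The weights and roots of the component that vanish on $U$ are those within a block.

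Fix $\mu\in X$ with $d_U(\mu)=1$, and let $\ell_a$ be the contribution of block $a$ to $d_U(\mu)$.
\begin{itemize}
\item For a tree, \eqref{eq:energy} shows that $\ell_a\geq0$, with equality only if all weights of the block vanish on $\mu$. Also $\ell_a$ is even. Indeed, after a shift at each vertex, the weights are differences of integer coordinates, and each coordinate at $i$ occurs $2\delta_i$ times.
\item For a twisted cycle, $\ell_a$ is even unless $a=k+1-a$. Indeed, with suitable signs, the weights of a merged block fall into two halves with the same sum.
\item For an untwisted cycle or a loop, let $b$ be the absolute value at $\mu$ of the oriented sum of the edge characters. Then $\ell_a\geq b$ and $\ell_a\equiv b\pmod2$.
\end{itemize}
Applying Lemma~\ref{lem:ineq} to the summands not involving $I$, we find
\begin{equation}\label{eq:blocks}
1=d_U(\mu)\geq\sum_{\text{components}}\Big(\sum_a\ell_a-\varepsilon b\Big).
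\end{equation}
Here $\varepsilon=1$ for a loop, to account for the removed weight. For size $k\times k\times2$ with $k\geq3$ we take $\varepsilon=2$, to account for the roots $\pm\alpha$, since $b=|\alpha(\mu)|$. For size $2\times2\times2$ we take $\varepsilon=1$, and otherwise $\varepsilon=0$.

To justify the value for $2\times2\times2$, note that the third factor $l$ acts on another summand $R'$. If $R'$ involves $I$, the two components together account for $2b$. If not, then either $t_{R',l}\geq\frac12$, or $\dim R'=2$ and $\Sigma_{R'}\geq b$. In both cases $R'$ accounts for the remaining $b$.

Since $k>\varepsilon$, all terms of \eqref{eq:blocks} are non-negative, and hence at most $1$. So in each block at most one weight is non-zero on $\mu$, and its value is $\pm1$. Such a weight occurs only in the middle block of a twisted cycle, or in every block of an untwisted cycle or loop with $b=1$.

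{\bf Condition $(*)$.} By \eqref{eq:energy}, the edges and roots of a tree contribute $0$ to $d(\mu)$. Those of a cycle or loop contribute $\sum_e\int\phi_e^2$, where $\phi_e$ is $k$ times the difference of distribution functions attached to the edge $e$. Each non-zero block weight on $e$ adds to $\phi_e$ the indicator function of a unit interval, with a sign depending only on $e$. The endpoints of these intervals are congruent modulo $\Z$. An interval determines its block of $\mu$, because the other weights of that block vanish.

Suppose first that on each edge the intervals are distinct. Then $\sum_e\int\phi_e^2=\sum_a\ell_a$, so $d(\mu)=d_U(\mu)=1$. Let $d_U(w\mu)=1$. The Weyl groups of the factors outside $I$ lie in $\widetilde\Gamma$, so we may assume that $w$ lies in the Weyl group of the factors in $I$. Then $w\mu$ has the same functions $\phi_e$. They determine the blocks that carry an interval. The other blocks are determined by the remaining eigenvalues at a vertex with $\delta_i=1$. Hence $w\mu\in\widetilde\Gamma\mu$.

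Otherwise, two blocks of $\mu$ coincide in an untwisted cycle or loop with $b=1$. Their transposition fixes $\mu$ and $r^L_\mu$, and acts on $U$ as the reflection in a wall $\fh$. The weights joining the two blocks sum to twice the weights in one block, so $\kappa_\fh(\mu)=\pm2$. The product over the other walls in $x_\mu$ is invariant. Thus the transposition sends $x_\mu$ to $-x_\mu$.
\end{proof}

\subsection{The cube}
For a cube, the zero set of $d$ is not a union of subspaces, so it needs a separate calculation. Let $G_\square$ be the image of $GL_2^3$ in the automorphisms of $\bN_\square=(\C^2)^{\otimes3}$. Consider the hypersurface
\[\cQ=\{uv=y_1y_2y_3-y_1^2-y_2^2-y_3^2+4\}\subset\C^5,\]
whose right side is the classical Fricke cubic. Its singular points are the four nodes where $u=v=0$, $y_i=\pm2$ and $y_1y_2y_3=8$.

\begin{Proposition}\label{prop:cube}
The $\Gm$-fixed locus of $\M(G_\square,\bN_\square)$ is $\cQ$. Its zero-dimensional leaves are the four nodes. At any other $q\in\cQ$, the tangent space to the leaf is $T_q\cQ\oplus T_q^*\cQ$.
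\end{Proposition}
\begin{proof}
Use coordinates $(a_1,a_2,a_3;m)$ in which the weights are $m\pm a_1\pm a_2\pm a_3$. Put $s_0=a_1+a_2+a_3$ and $s_i=s_0-2a_i$. On the dominant chamber,
\[d=2\sum_{j=0}^3\big(\max(|m|,|s_j|)-s_j\big).\]
This is even on $X$, and vanishes exactly when $s_1,s_2,s_3\geq|m|$. Let $y_1,y_2,y_3,u,v$ be the monopole operators of the minuscule coweights
\[(0,\tfrac12,\tfrac12;0),\quad(\tfrac12,0,\tfrac12;0),\quad(\tfrac12,\tfrac12,0;0),\quad(\tfrac12,\tfrac12,\tfrac12;\tfrac12),\quad(\tfrac12,\tfrac12,\tfrac12;-\tfrac12).\]
Each dominant coweight of degree zero is uniquely a sum of these that does not use both of the last two. So the monomials not divisible by $uv$ form a basis of $A_0$. Comparing norms and classes in $\pi_1(G_\square)$ shows that $uv$ is a combination of $y_1y_2y_3$, the $y_i^2$ and $1$, with the first coefficient non-zero.

To find the coefficients, set $m=0$ and substitute $\exp(2\sum_ia_i(\lambda)\vartheta_i)$ for $e^\lambda$. Then (P1) gives
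\begin{align*}
y_3&=2\cosh\vartheta_1\cosh\vartheta_2+\frac{a_1^2+a_2^2-a_3^2}{a_1a_2}\sinh\vartheta_1\sinh\vartheta_2,\\
uv&=\frac{s_0s_1s_2s_3}{(a_1a_2a_3)^2}\Big(\sum_ia_i\cosh\vartheta_i\prod_{j\neq i}\sinh\vartheta_j\Big)^2,
\end{align*}
and similar formulas for $y_1,y_2$. At $\vartheta=0$, the $y_i-2$ vanish to order two with linearly independent quadratic terms, and $uv$ vanishes to order four. So our polynomial and its gradient vanish at $(2,2,2)$. After rescaling $u$, this gives the equation of $\cQ$.

Next we show that the only leaves are the open leaf and points. The flats other than $0$ and $\ft$ correspond to the proper affine subspaces spanned by the eight weights, which are the vertices of a cube.
\begin{itemize}
\item For a vertex, a diagonal or an equilateral triangle, the residual group is a torus and the weights are a basis of its character lattice. The Coulomb branch is a vector space.
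\item For an edge, there is a castling factor with $n=2$ and $f=1$.
\item For a face or a diagonal rectangle, there is one with $n=f=2$. For a face, both transforms have a castling factor with $n=2$ and $f\leq1$. For a rectangle, both are tori of rank $3$ with two weights.
\end{itemize}
By Theorem~\ref{th:castling}, none of these residual pairs has a zero-dimensional leaf. So, by Webster's reduction, the singular points of $\M(G_\square,\bN_\square)$ are exactly its zero-dimensional leaves.

The fixed locus of $\Gm$ on a smooth variety is smooth, so the nodes are zero-dimensional leaves. Conversely, such a leaf lies in $\cQ$, and $u=2\{u,m\}$ and $v=-2\{v,m\}$ vanish there. By (P1), $\{y_3,\{y_3,a_1^2\}\}$ is a non-zero combination of $y_3^2$ and $1$. It vanishes at the nodes, so it is a multiple of $y_3^2-4$. By symmetry, $y_i^2=4$ for all $i$ at any zero-dimensional leaf, which is therefore a node.

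At any other point of $\cQ$ the Coulomb branch is smooth. All degrees are even and non-negative, so the cotangent space lies in degrees $0$ and $2$. The part in degree $0$ is $T_q^*\cQ$, and the other part is its dual.
\end{proof}

\subsection{Isolated orbits}
Let $(G,\bN)$ be reduced and of tensor type, with $r$ cubes. Let $G'$ be the quotient of $G$ by the simple factors acting on the cubes, and write $\bN=\bN_\square^{\oplus r}\oplus\bN'$. The pair $(G',\bN')$ is reduced, of tensor type and without cubes. Let $\TT,\Gamma,E$ be the objects attached to it by Section~\ref{sec:null}; the subspace $U$ is given in the proof of Proposition~\ref{prop:nocube}. The map $G\to G_\square^r\times G'$ is as in (P3). Put
\[\sS=\Hom\big(\pi_1(G_\square^r\times G')/\pi_1(G),\ \C^\times\big).\]
The group $\sS\times\Gamma$ acts on $\cQ^r\times\TT$ and on $E$. Here $\sS$ scales each of $y_i,u,v,x_\mu$ according to the class of its coweight. Stratify $\cQ$ by its smooth locus and its nodes, and give $\cQ^r\times\TT$ the product stratification.

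\begin{Definition}\label{def:isolated}
The $(\sS\times\Gamma)$-orbit of $(q,s)\in\cQ^r\times\TT$ is {\bf isolated} if it is closed, and the stabilizer of $(q,s)$ fixes no non-zero vector in $E_s$ or in the normal space to the orbit inside its stratum.
\end{Definition}

Without cubes, this says simply that $\Gamma_s$ has no non-zero fixed vector in $U\oplus E_s$.

\begin{Theorem}\label{th:reduced}
A reduced pair of tensor type is weakly conical, and its zero-dimensional leaves are in canonical bijection with its isolated orbits.
\end{Theorem}
\begin{proof}
Weak conicity follows from \eqref{eq:d} and Lemma~\ref{lem:ineq}. By (P3), $\M(G,\bN)$ is the reduction of $\M(G_\square,\bN_\square)^r\times\M(G',\bN')$ by $\sS$, with a moment map of degree $2$. By Theorem~\ref{th:null} and Propositions~\ref{prop:nocube} and~\ref{prop:cube}, we have $A_0=\C[\cQ^r\times\TT]^{\sS\times\Gamma}$. So the $\Gm$-fixed points are the closed orbits.

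Let $K$ be the stabilizer of a point $(q,s)$ on a closed orbit, and let $\mathcal N$ be the normal space to the orbit in its stratum. By the same three results and Lemma~\ref{lem:reduction}, the corresponding point has rank $2\dim\mathcal N^K+\dim E_s^K$. This vanishes exactly when the orbit is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ith:main}]
Residual pairs of a pair of tensor type are of tensor type. Indeed, a simple factor of the Levi subgroup lying in a screened factor is screened, and the four allowed representations of $SL_n$ restrict to sums of allowed representations of $SL_m\subset SL_n$. Castling also preserves the class. It changes neither the screened adjoint summands nor the kinds of representations through which the other factors may act, and the new factor acts through vector representations. It lowers the semisimple rank, so it terminates. Now apply Theorems~\ref{th:castling} and~\ref{th:reduced}, followed by Webster's reduction.
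\end{proof}

\begin{Example}
For $SL_2^3$ acting on $\bN_\square$, the group $\sS$ is generated by the scaling of $(u,v)$ and the even sign changes of the $y_i$. There are five isolated orbits: the nodes, and the closed orbits over $y=(0,0,0)$, $(\pm2,0,0)$, $(0,\pm2,0)$ and $(0,0,\pm2)$.

For $SL_3\times SL_2^2$ acting on $\C^3\otimes\C^2\otimes\C^2$, castle at $SL_3$, where $f=4=2n-2$. Further castling shows that $G^\flat$ contributes nothing. The pair for $G^\natural=GL_2\times SL_2^2$ is a cube, with $\sS\cong(\Z/2)^2$ acting on $u,v,y_1$ by a single character. So there are three zero-dimensional leaves, given by the nodes and by $y=(0,\pm2,0)$ and $(0,0,\pm2)$ with $u=v=0$.
\end{Example}

\section{Quivers with symmetrizers}\label{sec:sym}

Consider a quiver with symmetrizers $\sd_i$, and the Coulomb branch $\M(GL_\Bv,\bN_\Bv)$ of \cite[\S C(ii)]{NW}. It has finitely many leaves, and it satisfies (P1) and (P2) \cite[\S\S2.1, 2.2, 2.4]{Web2}. After rescaling the coordinates at $i$ by $\sd_i$, the formulas are those of Section~\ref{sec:setup}, with an arrow $j\to i$ contributing the weights
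\[(\sd_iz_{ia}-\sd_jz_{jb})/g_{ij},\qquad g_{ij}=\gcd(\sd_i,\sd_j).\]
When $E=0$, the proof of Theorem~\ref{th:null} uses only these two facts, so it applies here.

Let $\zeta$ be the primitive positive coweight for which $\sd_i\zeta_{ia}$ is independent of $i$ and $a$. The function $e^\zeta$ is a unit, and $\{e^\zeta,\tr_j\}$ is a non-zero multiple of it for each vertex $j$ in the support. So there are no zero-dimensional leaves. Consequently a disconnected support gives no two-dimensional leaves. A single vertex without loops gives a smooth variety of dimension $2v_i$. We exclude these two cases, and assume that $\Bv$ has full support. Put
\[f_i=\sum_jv_j\,\sd_i/g_{ij},\]
where the sum runs over the edges from $i$ to a vertex $j$, with loops counted twice.

\begin{Theorem}\label{th:sym}
The variety $\M(GL_\Bv,\bN_\Bv)$ has a two-dimensional leaf if and only if one of the following holds, and the leaf is then unique:
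\begin{enumerate}[label=(\roman*)]
\item $d(\lambda)\geq2$ for all $\lambda\in X\setminus\Z\zeta$;
\item $f_i=2v_i$ for all $i$, that is, the quiver is affine or the Jordan quiver and $\Bv$ is a null vector.
\end{enumerate}
\end{Theorem}

We use one known part of this statement: a weakly conical theory with a two-dimensional leaf satisfies (i) or (ii) \cite[Cor.~5.31]{Web1}.

\begin{proof}
Suppose that $f_i<2v_i$ for some $i$. Then $i$ has no loops, so there is another vertex $j$. Let $Q=\prod_a(z-z_{ia})$. By (P1), for $l\geq0$ the algebra contains
\[b_l=\sum_a\frac{z_{ia}^lP_1(z_{ia})}{Q'(z_{ia})}e^{\epsilon_{ia}},\qquad c=\sum_a\frac{P_2(z_{ia})}{Q'(z_{ia})}e^{-\epsilon_{ia}},\]
where $P_1,P_2$ are monic, have coefficients depending only on the other vertices, and satisfy $\deg P_1P_2=f_i$. The cross terms in their bracket cancel, leaving the shifted Yangian relation (compare \cite[App.~B]{BFN2})
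\[\{b_l,c\}=\sum_a\operatorname{Res}_{z=z_{ia}}\frac{z^lP_1P_2}{Q^2}.\]
For $l=2v_i-f_i-1$, this is $1$. Both functions commute with $\tr_j$. So the matrix of brackets of $b_l,c,e^\zeta,\tr_j$ is invertible at every point, and every leaf has dimension at least $4$. Neither (i) nor (ii) holds in this case, since $d(\epsilon_{i1})=f_i-2v_i+2\leq1$.

Now suppose that $f_i\geq2v_i$ for all $i$. Let $Y_i$ be uniformly distributed on the numbers $\sd_i\lambda_{ia}$. By \eqref{eq:energy},
\[d(\lambda)=\sum_{j\to i}\frac{v_iv_j}{g_{ij}}\int(F_{Y_i}-F_{Y_j})^2+\sum_i\frac{v_i(f_i-2v_i)}{2\sd_i}\,\mathcal D(Y_i).\]
So the theory is weakly conical, as in \cite[Prop.~5.30]{Web1}, and the cited corollary shows that (i) or (ii) is necessary.

It remains to prove existence and uniqueness. Put $k=\gcd(v_i)$ if (ii) holds, and $k=1$ otherwise. By the last formula, the zero set of $d$ is $\bigcup_wwU$, where on $U$ the numbers $\sd_i\lambda_{ia}$ take values $\tau_1,\dots,\tau_k$, each $v_i/k$ times. Under (i) with $k=1$, we have $d_U=d$, so $E=0$. Under (ii), $d_U(\mu)$ is congruent modulo $2$ to $\sum_i(f_i/k)\sum_a\mu_{ia}$, which is even. So again $E=0$.

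The lattice $X\cap U$ has a basis $\zeta_1,\dots,\zeta_k$, with one element for each $\tau_a$. We have $x_{\zeta_a}=\pm\prod_{b\neq a}(\tau_a-\tau_b)^l\,e^{\zeta_a}$ up to a common scalar, with $l$ independent of $a$. After changing signs, $\TT=\Gm^k$ with $\Gamma=S_k$ permuting the coordinates. By Theorem~\ref{th:null}, the fixed points of rank $2$ form the image of the diagonal, which is non-empty and connected.

The locus of rank $2$ is closed and $\Gm$-stable, so it contracts onto this set and is connected. It is also the disjoint union of the finitely many two-dimensional leaves, each of which is closed. Hence there is exactly one.
\end{proof}

\begin{thebibliography}{BLSS25}

\bibitem[APS96]{APS} P.~Argyres, M.~R.~Plesser and N.~Seiberg, \emph{The moduli space of vacua of $N=2$ SUSY QCD and duality in $N=1$ SUSY QCD}, Nuclear Phys. B 471 (1996).

\bibitem[AC17]{AC} B.~Assel and S.~Cremonesi, \emph{The infrared physics of bad theories}, arXiv:1707.03403.

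\bibitem[Bel23]{Bel} G.~Bellamy, \emph{Coulomb branches have symplectic singularities}, arXiv:2304.09213.

\bibitem[Bou+23]{Cones} A.~Bourget, J.~F.~Grimminger, A.~Hanany, R.~Kalveks, M.~Sperling and Z.~Zhong, \emph{A tale of $N$ cones}, arXiv:2303.16939.

\bibitem[BLSS25]{BLSS} A.~Bourget, Q.~Lamouret, S.~M.~Soys\"uren and M.~Sperling, \emph{Classifying isolated symplectic singularities via 3d $\mathcal N=4$ Coulomb branches}, arXiv:2504.05373.

\bibitem[BFN18]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018).

\bibitem[BFN19]{BFN2} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Coulomb branches of 3d $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem[BDG17]{BDG} M.~Bullimore, T.~Dimofte and D.~Gaiotto, \emph{The Coulomb branch of 3d $\mathcal N=4$ theories}, Comm. Math. Phys. 354 (2017).

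\bibitem[Dey22]{Dey} A.~Dey, \emph{Exploring Seiberg-like dualities with eight supercharges}, arXiv:2210.04921.

\bibitem[GW09]{GW} D.~Gaiotto and E.~Witten, \emph{S-duality of boundary conditions in $\mathcal N=4$ super Yang--Mills theory}, Adv. Theor. Math. Phys. 13 (2009).

\bibitem[Kac90]{Kac} V.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KN21]{KN} N.~Kubo and K.~Nii, \emph{3d $\mathcal N=3$ generalized Giveon--Kutasov duality}, arXiv:2111.13366.

\bibitem[MW23]{MW} D.~Muthiah and A.~Weekes, \emph{Symplectic leaves for generalized affine Grassmannian slices}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[NT17]{NT} H.~Nakajima and Y.~Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type A}, Selecta Math. 23 (2017).

\bibitem[NW23]{NW} H.~Nakajima and A.~Weekes, \emph{Coulomb branches of quiver gauge theories with symmetrizers}, J. Eur. Math. Soc. 25 (2023).

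\bibitem[SK77]{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977).

\bibitem[Web26a]{Web1} B.~Webster, \emph{On the geometry of Coulomb branches}, arXiv:2607.15177. Numbering refers to the July 2026 version.

\bibitem[Web26b]{Web2} B.~Webster, \emph{Symplectic leaves of Coulomb branches}, arXiv:2612.35032.

\bibitem[Yaa13]{Yaa} I.~Yaakov, \emph{Redeeming bad theories}, arXiv:1303.2769.

\end{thebibliography}
\end{document}
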